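\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\xh}{\hat{\mathbf{x}}}
\title{\normalsize\bf GEODESICALLY COMPLETE BLACK HOLES AND THE DOMINANT ENERGY CONDITION IN $\mathbf{f(T)}$ GRAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\bf ABSTRACT}\end{center}
\noindent We determine which energy conditions are compatible with a non-singular homogeneous black hole interior (a T-sphere) in $f(T)$ gravity. Aftergood and DeBenedictis conjectured that finite matter fields at the center force a violation of the dominant energy condition. We give counterexamples for every correction $bT^n$ with $n\neq0,1$ and $nb<0$. Interiors of that kind are still geodesically incomplete, so we then solve the problem with completeness as the criterion. Let $f$ be a finite sum of powers with leading term $bT^n$, and let the gravitational coupling be positive. A future complete T-sphere obeying the weak and strong energy conditions exists if and only if $n\geq2$ and $b>0$. One obeying the dominant energy condition exists if and only if $n=2$ and $b>0$. For $f=T+bT^2$ we construct smooth, globally hyperbolic, asymptotically flat black holes that contain trapped surfaces, obey all the standard energy conditions, and are future causally geodesically complete. Their curvature is unbounded, but only at infinite affine distance. We show that no T-sphere in this class can have both completeness and bounded curvature.

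\medskip\noindent{\small{\bf PACS numbers:} 04.20.Dw, 04.70.-s, 04.50.Kd}

\section{Introduction}

Penrose's theorem \cite{penrose} states that a spacetime of general relativity is future null incomplete if it has a non-compact Cauchy surface, contains a closed trapped surface, and has matter obeying the null energy condition. Most models of non-singular black holes escape it through exotic matter or through a Cauchy horizon. In a modified theory one may hope to need neither. We study this possibility in the $f(T)$ extension of teleparallel gravity.

The gravitational variable is a tetrad $h^a$, with torsion $T^a=dh^a$ and torsion scalar
\begin{equation}
T=\tfrac14T^{\rho\mu\nu}T_{\rho\mu\nu}+\tfrac12T^{\rho\mu\nu}T_{\nu\mu\rho}-T_{\rho\mu}{}^{\rho}\,T^{\nu\mu}{}_{\nu}\,. \label{T}
\end{equation}
We use the conventions of \cite{AD}, with signature $(+,-,-,-)$, and write $F=df/dT$. The Lagrangian $f(T)/16\pi$ gives the field equations
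\begin{equation}
F\,G_{\mu\nu}+\tfrac12(f-TF)\,g_{\mu\nu}+2S_{\mu\nu}{}^{\lambda}\partial_\lambda F=8\pi\mathcal{T}_{\mu\nu}\,, \label{eom}
\end{equation}
where $G_{\mu\nu}$ is the Einstein tensor and $S_{\mu\nu}{}^\lambda$ the superpotential (see, e.g., \cite{awad}). The effective Newton constant is $1/F$, so $F>0$ is the branch that contains general relativity. Our main results concern finite sums
\begin{equation}
f(T)=T+\sum_{j\neq1}b_jT^j\,, \label{f}
\end{equation}
in which negative powers are allowed. The highest power is denoted by $n\geq1$ and its coefficient by $b$.

Aftergood and DeBenedictis \cite{AD} studied homogeneous interiors, or T-spheres, for $f=T+bT^n$. For $2\leq n\leq7$ they found that the matter fields can stay finite at zero areal radius while obeying the weak and strong energy conditions. They reported that negative powers fail. They also conjectured a singularity theorem, namely that such regularity forces a violation of the dominant energy condition near the center.

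B\"ohmer and Fiorini \cite{BF} later found a geodesically complete vacuum interior for the Born--Infeld Lagrangian, whose $F$ diverges at a finite value of $T$. Regular metrics with reconstructed sources appear in \cite{JRH,JR}, and electromagnetic interiors in \cite{landry}. Exact charged solutions of the quadratic theory with planar horizons have weakened singularities but remain null incomplete \cite{awad}. Obstructions to smooth vacuum horizons are discussed in \cite{DIS,CLL}, and frames regular at the Schwarzschild horizon of the linear theory are classified in \cite{LCH}. To our knowledge the conjecture of \cite{AD} has remained open, and no criterion for completeness is known for the Lagrangians (\ref{f}).

We prove three results. The null, weak, strong and dominant energy conditions are abbreviated NEC, WEC, SEC and DEC. They are always imposed on the matter tensor $\mathcal{T}_{\mu\nu}$. The areal radius of a T-sphere is $\tau$, and \emph{complete} means future causally geodesically complete.

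\begin{theorem}\label{t1}
Let $f$ be analytic near $T_0$, with $f'(T_0)=0$, $f''(T_0)\neq0$ and $f(T_0)>0$. Then there is a T-sphere whose metric functions, torsion scalar, density and pressures are analytic at $\tau=0$, and which obeys all four energy conditions on an interval $[0,\tau_1]$. This applies to $f=T+bT^n$ for every integer $n\neq0,1$ with $nb<0$.
\end{theorem}

\begin{theorem}\label{t2}
Let $f$ be a finite sum (\ref{f}), and consider T-spheres with $F>0$ on their initial slice.
\begin{enumerate}
\item[(a)] A complete one obeying the WEC exists if and only if $n\geq2$ and $b>0$. It can then be chosen to obey the SEC too.
\item[(b)] A complete one obeying the DEC exists if and only if $n=2$ and $b>0$. It can then be chosen to obey the SEC too.
\item[(c)] In every complete one obeying the WEC, $\tau$ tends to zero and the curvature is unbounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t3}
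Let $f=T+bT^2$ with $b>0$. For every sufficiently large mass there is a spherically symmetric black hole solution with a real smooth tetrad and $F\geq1$ that obeys all four energy conditions everywhere. Its metric is Reissner--Nordstr\"om on and outside a non-degenerate horizon. It has a non-compact Cauchy surface and closed trapped surfaces, and it is complete.
\end{theorem}

Theorem \ref{t1} disproves the conjecture of \cite{AD}. Theorem \ref{t2} supplies the singularity theorem that does hold: from degree three on, completeness requires a violation of the DEC. Theorem \ref{t3} shows that the analogue of Penrose's theorem is false in the quadratic theory, even with the DEC and SEC added.

Section \ref{s2} sets up a tetrad that can cross the horizon. Section \ref{s3} reduces the field equations and proves the theorems, and section \ref{s4} discusses their scope.

\section{A tetrad for both sides of the horizon}\label{s2}

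Let $\theta^0,\theta^1$ be an orthonormal coframe on the two-dimensional space of symmetry spheres, with dual frame $e_0,e_1$. Let $r$ be the areal radius and $\xh$ the unit vector in $\mathbb{R}^3$ with polar angles $\theta,\phi$. We use the spherically symmetric tetrads (compare \cite{HJKP,LCH})
\begin{equation}
h^0=\theta^0,\qquad (h^1,h^2,h^3)=\xh\,\theta^1+r\left(\cos\gamma\;d\xh+\sin\gamma\;\xh\times d\xh\right), \label{tet}
\end{equation}
where $\gamma$ is a function of $r$. They are smooth on the whole sphere.

A \emph{T-sphere} is the case $r=\tau$, $\theta^0=-\alpha(\tau)d\tau$, $\theta^1=\beta(\tau)d\chi$, $\gamma=\pi/2$. Its metric is
\begin{equation}
ds^2=\alpha^2d\tau^2-\beta^2d\chi^2-\tau^2d\Omega^2,\qquad \tau_*<\tau\leq\tau_1,\quad\chi\in\mathbb{R}. \label{KS}
\end{equation}
Here $\alpha,\beta$ are smooth and positive, and $\tau_*\geq0$. The future is the direction of decreasing $\tau$, so every sphere is trapped. Reversing the signs of $h^0,h^1,h^3$ gives the interior tetrad of \cite{AD}, for which the off-diagonal field equations hold identically.

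For the outer part of the black hole we take
\begin{equation}
ds^2=g\,dv^2-2\,dv\,dr-r^2d\Omega^2,\qquad g=1-2m(r)/r\,, \label{EF}
\end{equation}
with the frame
\begin{equation}
e_0+e_1=\sigma^{-1}(2\partial_v+g\,\partial_r),\qquad e_0-e_1=-\sigma\,\partial_r,\qquad\sigma(r)>0\,. \label{frame}
\end{equation}
Put $\zeta=e_0(r)$ and $\xi=e_1(r)=\frac12(\sigma+g/\sigma)$, so that $\xi^2-\zeta^2=g$.

To compute $T$, resolve the spatial tetrad along $\xh$ and the two polar unit vectors. Call its tangential components $\omega^2,\omega^3$, and let $J=\xh\times$. In this basis the exterior derivative of (\ref{tet}) is
\[
T^0=d\theta^0,\qquad T^1=d\theta^1+\frac{2\sin\gamma}{r}\,\omega^2\wedge\omega^3,\qquad T^i=\mathcal{A}\wedge\omega^i+\mathcal{C}\wedge(J\omega)^i\quad(i=2,3),
\]
with $\mathcal{A}=(dr-\cos\gamma\,\theta^1)/r$ and $\mathcal{C}=d\gamma+\sin\gamma\,\theta^1/r$. Terms quadratic in $d\theta^0,d\theta^1$ cancel in (\ref{T}), leaving
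\[
T=-2\,\mathcal{A}\cdot\mathcal{A}+4\,\mathcal{V}\cdot\mathcal{A}-\frac{2\sin^2\gamma}{r^2}+\frac{4\sin\gamma}{r}\,\mathcal{C}(e_1)\,.
\]
Here $\mathcal{V}(e_a)$ is minus the two-dimensional divergence of $e_a$. For (\ref{EF}) and (\ref{frame}), with a prime denoting $d/dr$,
\[
\mathcal{A}\cdot\mathcal{A}=\frac{-g+2\xi\cos\gamma-\cos^2\gamma}{r^2},\qquad
\mathcal{V}\cdot\mathcal{A}=\frac{g'-2\xi'\cos\gamma}{2r},\qquad
\mathcal{C}(e_1)=\xi\gamma'+\frac{\sin\gamma}{r}\,.
\]
Therefore
\begin{equation}
T=\frac{4}{r^2}\,\frac{d}{dr}\Big[\,r-m-r\,\xi\cos\gamma\,\Big]. \label{Tout}
\end{equation}

If $f(0)=0$ and $f'(0)=1$, then (\ref{eom}) reduces to Einstein's equations on any open set where $T=0$. This way of importing solutions from general relativity is due to Ferraro and Fiorini \cite{FF} (see also \cite{BFG}). We will use it to attach an exterior to a T-sphere.

\section{Regularity of the interior}\label{s3}

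For a T-sphere define
\[
N=\alpha\beta,\qquad B=\tau\beta^2,\qquad w=\tfrac12\tau^2T,\qquad u=F/N,
\]
and let $(\eps,P,Q)=8\pi(\rho,p_\parallel,p_\perp)$. Overdots denote $d/d\tau$. The torsion scalar of \cite{AD}, $T=2(\alpha^2\beta-\beta-2\tau\dot\beta)/(\tau^2\alpha^2\beta)$, becomes
\begin{equation}
\dot B=N^2(1-w)\,. \label{B}
\end{equation}
The three field equations of \cite{AD} become
\begin{align}
\eps&=\frac f2+\frac{2F(1-w)}{\tau^2}\,, \label{e}\\
P&=-\frac f2-\frac{2}{N\tau^2}\frac{d}{d\tau}(uB)\,, \label{P}\\
Q&=-\frac f2+\frac{F}{\tau^2}-\frac{1}{2N\tau^2}\frac{d}{d\tau}\big[u(B+\tau\dot B)\big]. \label{Q}
\end{align}
One may thus prescribe $T(\tau)$ and $N(\tau)>0$, obtain $B>0$ from (\ref{B}), and read off the matter. In vacuum (\ref{e}) is the algebraic equation for $T$ used in \cite{BF,baha}.

We need four consequences of these equations. Since $F(1-w)=u\dot B/N$, the sum of (\ref{e}) and (\ref{P}) is
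\begin{equation}
\eps+P=-\frac{2B\dot u}{N\tau^2}\,. \label{nec}
\end{equation}
The conservation law, which also follows by differentiating (\ref{e}), can be written
\begin{equation}
\frac{d}{d\tau}(\tau^4\eps)=2\tau^3(\eps-Q)-\tau^4\frac{\dot\beta}{\beta}(\eps+P)\,. \label{cons}
\end{equation}
Next let $Y=\tau u\dot B=\tau NF(1-w)$. Equation (\ref{e}) says $Y/\tau=\frac12N\tau^2(\eps-f/2)$, while (\ref{P}) and (\ref{Q}) give $\dot Y=N[2F+\tau^2(P/2-2Q-3f/4)]$. Hence
\begin{equation}
\dot Y+\frac{5Y}{\tau}=N\Big[2F-2\tau^2f+2\tau^2(\eps-Q)+\tfrac12\tau^2(\eps+P)\Big]. \label{Y}
\end{equation}
Finally, if $u\equiv1$ and $G=F^2(1-w)$, then
\begin{equation}
N=F,\qquad\dot B=G,\qquad P=-\eps,\qquad Q=\frac{TF-f}{2}-\frac{\dot G}{2\tau F}\,. \label{u1}
\end{equation}

Free particles follow the geodesics of the metric. A causal geodesic with affine parameter $\lambda$ obeys
\begin{equation}
\alpha^2\Big(\frac{d\tau}{d\lambda}\Big)^2=\delta+\frac{E^2}{\beta^2}+\frac{L^2}{\tau^2}\,, \label{geo}
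\end{equation}
where $E,L$ are constants and $\delta$ is $1$ or $0$. Radial light rays are incomplete if $\int N\,d\tau<\infty$, and comoving observers are incomplete if $\int\alpha\,d\tau<\infty$. Conversely, suppose that $\tau_*=0$ and $\beta$ is bounded away from zero. The right side of (\ref{geo}) is then $O(\tau^{-2})$, so
\begin{equation}
\int_0\tau\alpha\,d\tau=\infty\quad\Longrightarrow\quad\text{the T-sphere is complete.} \label{crit}
\end{equation}
The Kretschmann scalar of (\ref{KS}) is a sum of squares, one of which is $4(1+\alpha^{-2})^2/\tau^4$. It is therefore unbounded whenever $\tau_*=0$.

\subsection{Energy conditions}

The NEC is $\eps+P\geq0$ and $\eps+Q\geq0$. The WEC adds $\eps\geq0$, and the SEC adds $\eps+P+2Q\geq0$. The DEC is $\eps\geq|P|,|Q|$, and it implies the WEC. When $P=-\eps$, all four hold if $0\leq Q\leq\eps$. Below, $c$ and $C$ denote positive constants that may change from line to line.

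\subsubsection{Finite matter at $\tau=0$}

We first prove Theorem \ref{t1}. Fix a unit of length and put $k=f(T_0)/8>0$. Since $f'$ is invertible near $T_0$, we can define analytic functions $T(\tau)$, $N(\tau)$ and $B(\tau)$ by
\begin{equation}
F=-k\tau^2(1-5\tau),\qquad N=1-8\tau,\qquad B=\int_0^\tau N^2(1-w)\,d\tau\,. \label{ex1}
\end{equation}
Then $T=T_0+O(\tau^2)$ and $f=8k+O(\tau^4)$, and
\[
B=\tau-8\tau^2+O(\tau^3),\qquad u=-k\tau^2\big(1+3\tau+O(\tau^2)\big).
\]
The metric functions $\beta=\sqrt{B/\tau}$ and $\alpha=N/\beta$ are analytic and equal to $1$ at $\tau=0$. By (\ref{e})--(\ref{Q}) the matter fields are analytic too. Up to terms $O(\tau^2)$,
\[
\eps=2k+10k\tau,\qquad P=2k+8k\tau,\qquad Q=-2k-7k\tau\,.
\]
The quantities $\eps$, $\eps+P$ and $\eps-Q$ are positive at $\tau=0$. To the same order, the remaining combinations are
\[
\eps-P=2k\tau,\qquad\eps+Q=3k\tau,\qquad\eps+P+2Q=4k\tau\,.
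\]
All four energy conditions therefore hold on some $[0,\tau_1]$, and strictly for $\tau>0$.

For $f=T+bT^n$ with $nb<0$, take $T_0=(-nb)^{-1/(n-1)}$. Then $f'(T_0)=0$, $f''(T_0)=(1-n)/T_0\neq0$ and $f(T_0)=(1-1/n)T_0>0$. This proves Theorem \ref{t1}. Negative powers are included because $T$ stays finite, so that they are not subleading.

This notion of regularity is weak, however. Suppose that $\alpha,\beta$ have finite nonzero limits at $\tau=0$ and that $T$, $f$ and $\rho$ stay bounded. Then $\tau=0$ is a curvature singularity reached in finite proper time. Moreover, (\ref{e}) forces $F=O(\tau^2)$, so $u\to0$. Under the NEC, (\ref{nec}) gives $\dot u\leq0$, and hence $F\leq0$ \emph{throughout} the T-sphere. Such a core cannot be continued to a part of the T-sphere with attractive gravity unless the NEC fails. From now on we require $F(\tau_1)>0$ and ask for completeness.

\subsubsection{$f(T)=T$ and other models that remain singular}

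By (\ref{nec}), the NEC makes $u$ non-decreasing toward the future. This is the $f(T)$ form of null focusing. It gives
\begin{equation}
F>0,\qquad N\leq F/u(\tau_1)\qquad\text{on }(\tau_*,\tau_1]. \label{foc}
\end{equation}
If $F$ is bounded, as for $f=T$, radial light rays are incomplete. In fact a bound is needed only where $w$ is not small.

\begin{lemma}\label{l1}
Assume the NEC and $F(\tau_1)>0$. If $F$ and $w$ are bounded on the set $\Sigma=\{\tau:w\geq\frac12\}$, then radial light rays are future incomplete.
\end{lemma}

\begin{proof}
By (\ref{foc}), $N$ is bounded on $\Sigma$. Integrating (\ref{B}) and using $B>0$ gives
\[
\tfrac12\int_{w<1/2}N^2d\tau\leq B(\tau_1)+\int_\Sigma N^2|w-1|\,d\tau<\infty\,.
\]
So $N$ is square integrable on a bounded interval, and hence integrable.
\end{proof}

Now let $f$ be of the form (\ref{f}), and assume the WEC. Put $\eta=f/(TF)$, which tends to $1/n$ as $|T|\to\infty$. For large positive $T$, (\ref{e}) and $\eps\geq0$ give $w-1\leq\frac12\eta w\leq\frac23w$, so $w\leq3$. Where $T$ is not large, $w$ is bounded above because $\tau\leq\tau_1$. Thus
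\begin{equation}
w\leq C\qquad\text{on }(\tau_*,\tau_1]. \label{wb}
\end{equation}
On $\Sigma$ we have $T\geq\tau_1^{-2}$, so negative powers of $T$ are bounded there. Lemma \ref{l1} now gives incompleteness in three cases:
\begin{itemize}
\item If $n=1$, then $F$ is bounded for $T\geq\tau_1^{-2}$.
\item If $n\geq2$ and $b<0$, then $F>0$ bounds $T$ above, so $F$ is bounded on $\Sigma$.
\item If $\tau_*>0$, then (\ref{wb}) bounds $T$ above, with the same result.
\end{itemize}
The first two cases prove the ``only if'' part of Theorem \ref{t2}(a). The third proves Theorem \ref{t2}(c).

\subsubsection{General $n$}

Let $n\geq2$ and $b>0$. We first construct a complete T-sphere. For large $T$ the relation
\begin{equation}
\tau^2=\frac2T\big(1-F^{-2}\big) \label{ex2}
\end{equation}
defines $\tau$ as a strictly decreasing function tending to zero. Its inverse $T(\tau)$ has $G=1$. We may therefore take $N=F$ and $B=\tau$ in (\ref{u1}), which gives the exact solution
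\begin{equation}
\begin{gathered}
ds^2=F^2d\tau^2-d\chi^2-\tau^2d\Omega^2,\\
\eps=-P=\frac f2+\frac{2}{\tau^2F}\,,\qquad Q=\frac{TF-f}{2}\,.
\end{gathered}\label{sol}
\end{equation}
For small $\tau$ both $\eps$ and $Q$ are positive, so the WEC and SEC hold. Since $T\sim2/\tau^2$, we have $\tau\alpha\geq c\,\tau^{3-2n}$, and the solution is complete by (\ref{crit}). If $n=2$, then
\[
\eps-Q>f-\tfrac12TF=\tfrac12T+O(1)>0
\]
for small $\tau$, so the DEC holds as well. This proves the existence statements of Theorem \ref{t2}.

It remains to show that \emph{for $n\geq3$ and $b>0$ every T-sphere with $F(\tau_1)>0$ obeying the DEC is incomplete}. No monotonicity or power-law behavior of the solution is assumed. By the previous subsection we may take $\tau_*=0$.

Put $\mu=2n-2$. The DEC makes the last two terms of (\ref{Y}) non-negative, so
\begin{equation}
\frac{d}{d\tau}(\tau^\mu Y)\geq\tau^\mu N\Phi,\qquad\Phi=F\big[2+(2n-7)(1-w)\big]-2\tau^2f\,. \label{mono}
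\end{equation}
Choose $T_1>0$ so that $3/(4n)\leq\eta\leq3/8$ for $|T|\geq T_1$, and $F\geq cT^{n-1}$ for $T\geq T_1$. This is possible because $n\geq3$. Using $\tau^2f=2\eta wF$ and $2n-7+4\eta\geq0$, we obtain
\begin{equation}
\Phi=F\big[(2-4\eta)+(2n-7+4\eta)(1-w)\big]\geq\tfrac12F\qquad\text{if }|T|\geq T_1,\ w\leq1. \label{Phi}
\end{equation}
Choose $\tau_2\leq\tau_1$ with $\tau_2^2T_1<1$. On $(0,\tau_2]$, the condition $|T|<T_1$ then implies $|w|<\frac12$.

By (\ref{mono}) and (\ref{Phi}), $\tau^\mu Y$ has a strictly positive derivative at each of its zeros in $(0,\tau_2]$. So if $Y$ is negative at some $\tau_3\leq\tau_2$, it is negative on all of $(0,\tau_3]$. Since $Y$ has the sign of $1-w$, only two cases are possible.

\medskip\noindent\emph{Case 1: $w\leq1$ on $(0,\tau_2]$.} All integrals in this case are over subsets of that interval. Equation (\ref{B}) gives $\int_{w<1/2}N^2d\tau\leq2B(\tau_2)$, and hence
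\begin{equation}
\int_{w<1/2}N\,d\tau<\infty\,. \label{low}
\end{equation}

We claim that $f$ is bounded above along the solution where $|T|<T_1$. This is clear if $f$ has no negative powers. Otherwise $T$ never vanishes and so has a fixed sign. If $T<0$, then (\ref{low}) already proves incompleteness, so suppose $T>0$. As $T\to0^+$, either $f\to-\infty$, or $f\to+\infty$ and $F\to-\infty$. In the second event $F>0$ keeps $T$ away from zero. The claim follows in both events.

Where $|T|<T_1$, the bracket in (\ref{mono}) is at least $\frac12$, so $\Phi\geq-C$. Together with (\ref{Phi}), this gives $\Phi\geq-C$ wherever $w<\frac12$. Where $w\geq\frac12$ we have $T\geq\tau^{-2}>T_1$, so (\ref{Phi}) gives $\tau^\mu\Phi\geq c$. Integrate (\ref{mono}) from $\tau$ to $\tau_2$, use $Y(\tau)\geq0$, and let $\tau\to0$. The result is
\[
c\int_{w\geq1/2}N\,d\tau\leq\tau_2^\mu\,Y(\tau_2)+C\int_{w<1/2}N\,d\tau<\infty\,.
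\]
Radial light rays are therefore incomplete.

\medskip\noindent\emph{Case 2: $w>1$ on $(0,\tau_3]$.} Now $\dot B<0$, so $\dot\beta<0$. By the DEC the right side of (\ref{cons}) is non-negative, whence $\eps\leq C\tau^{-4}$. On the other hand, $T>2/\tau^2$ gives $f\geq c\,\tau^{-2n}$ for small $\tau$. Since $n\geq3$, we may shrink $\tau_3$ so that $\eps\leq f/4$. Then (\ref{e}) gives
\[
w-1\geq\frac{\tau^2f}{8F}=\frac{\eta w}{4}\geq\frac{3}{16n}\,.
\]
By (\ref{B}), it follows that
\begin{equation}
\alpha^2=\frac{\tau N^2}{B}\leq-\frac{16n}{3}\,\tau\,\frac{d}{d\tau}\ln B\,. \label{al}
\end{equation}
The bounds (\ref{foc}) and (\ref{wb}) give $N\leq C\tau^{-\mu}$ and $-\dot B\leq C\tau^{-2\mu}$. As $B\geq B(\tau_3)$, we get $|\ln B|\leq C(1+|\ln\tau|)$. An integration by parts now shows that the right side of (\ref{al}) is integrable at $\tau=0$. Hence $\int\alpha\,d\tau<\infty$, and comoving observers are incomplete.

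\medskip This completes the proof of Theorem \ref{t2}.

The restriction to finite sums cannot be dropped. Take $f=(e^{aT}-1)/a$ with $a>0$, and set $u=1$ and $\eps=0$. Then $P=Q=0$ by (\ref{nec}) and (\ref{cons}). Equation (\ref{e}) has the smooth solution $T=2/\tau^2+1/(2a)+o(1)$ as $\tau\to0$, so $\dot B\sim-\tau^2F^2/(4a)$. L'H\^opital's rule gives $B\sim\tau^5F^2/(32a^2)$. Thus $\beta\to\infty$ and $\alpha^2\sim32a^2/\tau^4$, and this vacuum T-sphere is complete by (\ref{crit}).

\subsubsection{$f(T)=T+bT^2$}

We now prove Theorem \ref{t3}. The solution has three parts: a complete core, a layer with $T=0$ in which the tetrad rotates, and an outer region.

\medskip\noindent\emph{The core.} Set $u=1$ and $z=4b/\tau^2$, and regard $w$ as a function of $z$, with derivative $w_z$. Then $F=1+zw$ and $G=(1+zw)^2(1-w)$. With $D=z(2-3w)-1$ we have $\partial G/\partial w=FD$, and (\ref{e}) and (\ref{u1}) give
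\begin{equation}
\begin{gathered}
\frac{dG}{dz}=F\big[2w(1-w)+Dw_z\big],\\
\tau^2Q=\frac{zw^2}{2}+\frac zF\frac{dG}{dz}\,,\qquad\tau^2(\eps-Q)=2-w-zDw_z\,.
\end{gathered}\label{quad}
\end{equation}
We need the last two expressions to be non-negative. Define a continuous function $w(z)$ in three pieces.
\begin{enumerate}
\item For $z\leq\frac35$, put $w=0$. Then $G=1$, $Q=0$ and $\eps=2/\tau^2$.
\item For $\frac35\leq z\leq\frac23$, put $w=3z-\frac95$. Here $w$ rises to $\frac15$, while $D$ falls from $\frac15$ to $-\frac1{15}$. The function $2w(1-w)+3D$ is concave in $z$, with end values $\frac35$ and $\frac3{25}$, so it is positive. Hence $Q>0$, and $G$ increases from $1$ to $G_0=\frac{1156}{1125}$. Also $\tau^2(\eps-Q)\geq\frac95-\frac25>0$.
\item For $z\geq\frac23$, let $w$ be the root of $G=G_0$ in $[\frac15,1)$. At fixed $z$, $G$ rises to a single maximum and then falls to zero at $w=1$. Its value at $w=\frac15$ exceeds $G_0$ for $z>\frac23$. The root is therefore unique, has $D<0$, and depends smoothly on $z$. Here $\tau^2Q=zw^2/2>0$ and $\tau^2(\eps-Q)=2-w+2zw(1-w)>0$.
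\end{enumerate}

The two corners can be smoothed. Near $z=\frac35$, convolve $w$ with a narrow, even, non-negative bump function. This keeps $w\geq0$ and $0\leq w_z\leq3$ in a region where $D>0$. So $dG/dz\geq0$, $Q\geq0$ and $\eps-Q>0$ there.

At $z=\frac23$, both $Q$ and $\eps-Q$ are strictly positive for each one-sided slope. They are affine in $w_z$, so they are positive for all intermediate slopes. A sufficiently narrow smoothing changes $w$ arbitrarily little and keeps $w_z$ arbitrarily close to this range of slopes. It therefore preserves both inequalities, and also $G>1$.

We now have a smooth $w\geq0$ with $G\geq1$ and $0\leq Q\leq\eps$. Put $B=\int_0^\tau G\,d\tau$. Near $\tau=0$,
\begin{equation}
\beta^2=G_0,\qquad N=F\geq\frac{4b}{5\tau^2}\,. \label{core}
\end{equation}
For $\tau\geq r_1=\sqrt{8b}$, and slightly below, we have $T=0$, $N=1$ and $B=\tau+\ell$, where $\ell=\int(G-1)\,d\tau>0$. In the coordinates $r=\tau$ and $v=\chi+\int(N/g)\,dr$, with $g=-\beta^2$, the metric is
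\begin{equation}
ds^2=g\,dv^2-2N\,dv\,dr-r^2d\Omega^2\,. \label{glob}
\end{equation}
Near $r_1$ this is (\ref{EF}) with $m=r+\ell/2$. The tetrad there is given by (\ref{tet}) and (\ref{frame}) with $\sigma=\beta$ and $\gamma=\pi/2$.

\medskip\noindent\emph{The layer and the outer region.} Fix a smooth positive function $\psi(s)$ with $\psi=1$ for $s\leq1$ and
\[
-2\leq\frac{d\ln\psi}{d\ln s}\leq0\,,
\]
the value being $-2$ for $s\geq2$. Choose any $R\geq2r_1$. Continue the metric to $r\geq r_1$ by $N=1$ and $m'=\psi(r/R)$. Einstein's equations give
\[
\eps=-P=2m'/r^2,\qquad Q=-m''/r\,,
\]
so $0\leq Q\leq\eps$. For $r\geq2R$ we have $m=M-q^2/(2r)$ with constant $q$, which is the Reissner--Nordstr\"om metric. Its mass $M=\ell/2+R\,(1+\int_1^\infty\psi\,ds)$ takes every sufficiently large value as $R$ varies.

The function $rg=r-2m$ is convex for $r\geq r_1$, negative on $[r_1,2R]$, and positive for large $r$. So $g$ has exactly one zero $r_+$. It satisfies $r_+>2R$ and $g'(r_+)>0$.

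We must still find a tetrad with $T=0$ on $r\geq r_1$. Put
\[
\xi=\frac{r-m+\ell/2}{r}\,,\qquad\sigma=\xi+\sqrt{\xi^2-g}\,.
\]
Since $m'\leq1$, we have $\xi\geq0$. Also $r^2(\xi^2-g)=(m-\ell/2)^2+\ell r>0$. So $\sigma$ is smooth and positive, including at the horizon, and $\xi=\frac12(\sigma+g/\sigma)$ as required in (\ref{frame}).

On the layer $r_1\leq r\leq R$ we have $\xi=0$ and $\sigma=\beta$. Let $\gamma$ pass smoothly from $\pi/2$ to $0$ in the interior of this layer, and keep $\gamma=0$ beyond it. Then $\xi\cos\gamma=\xi$ for all $r\geq r_1$, the bracket in (\ref{Tout}) is constant, and $T=0$. Hence (\ref{eom}) holds in this region. The tetrad agrees with that of the core on a neighborhood of $r_1$, and it tends to the Cartesian frame as $r\to\infty$.

We have obtained a smooth solution on $v\in\mathbb{R}$, $r>0$, with $F\geq1$, that obeys all four energy conditions. We orient time so that $-\partial_r$ points to the future. The spheres with $r<r_+$ are trapped, and no signal from them reaches $r>r_+$.

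\medskip\noindent\emph{Global hyperbolicity.} Let $\kappa=g'(r_+)/2$. The equation $H'/H=2\kappa N/g$ has a smooth solution $H(r)$ with a simple zero at $r_+$ and with $H'\neq0$ everywhere. We have $|H|\to\infty$ as $r\to\infty$ and, by (\ref{core}), as $r\to0$. Thus $v$ and $U=H(r)e^{-\kappa v}$ are global null coordinates that range over all of $\mathbb{R}^2$. The $(v,r)$ surface is conformal to the whole Minkowski plane. The spacetime is therefore globally hyperbolic, with Cauchy surface $\mathbb{R}\times S^2$.

\medskip\noindent\emph{Completeness.} A future directed causal geodesic of (\ref{glob}) has $dv/d\lambda\geq0$ and
\[
g\frac{dv}{d\lambda}-N\frac{dr}{d\lambda}=E,\qquad N^2\Big(\frac{dr}{d\lambda}\Big)^2=E^2-g\Big(\delta+\frac{L^2}{r^2}\Big).
\]
Suppose that it ends at a finite value of $\lambda$. For large $r$ we have $|dr/d\lambda|\leq|E|$, and for small $r$, (\ref{core}) gives $|dr/d\lambda|\leq Cr$. So $r$ stays in a compact subset of $(0,\infty)$, has bounded derivative, and tends to a limit.

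If the limit is not $r_+$, the first equation bounds $dv/d\lambda$. If the limit is $r_+$, then eventually $N=1$ and $g'>0$, and the geodesic equation gives
\[
\frac{d^2v}{d\lambda^2}=-\frac{g'}{2}\Big(\frac{dv}{d\lambda}\Big)^2+\frac{L^2}{r^3}\leq C\,.
\]
Again $dv/d\lambda$ is bounded. In both cases the tangent vector stays in a compact set, so the geodesic can be extended. This contradiction proves Theorem \ref{t3}.

\section{Concluding Remarks}\label{s4}

Finite matter fields at the center of a T-sphere do not force a violation of the DEC, but neither do they remove the singularity. For geodesic completeness with positive coupling, the finite sums (\ref{f}) fall into three classes. If $n=1$ or $b<0$, the WEC already implies incompleteness. If $n\geq3$ and $b>0$, completeness is compatible with the WEC and SEC but not with the DEC. If $n=2$ and $b>0$, it is compatible with all of them. In the model $T+bT^2$ this is achieved by an asymptotically flat black hole with no Cauchy horizon in its interior.

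The special role of $n=2$ has a simple interpretation. The complete solution (\ref{sol}) has a density growing like $\tau^{-2n}$. By (\ref{cons}), when $P=-\eps$ the DEC permits growth no faster than $\tau^{-4}$. In the quadratic core $8\pi\rho=2b/r^4+1/r^2+O(1)$, which is the density of a Maxwell field together with a cloud of strings \cite{letelier}. Since $p_\parallel=-\rho$ everywhere, the whole source can also be realized as a magnetic monopole in nonlinear electrodynamics, by the standard reconstruction \cite{bronnikov}.

These results have limits. The areal radius tends to zero at infinite affine distance, a possibility that occurs in the kinematical classification of \cite{CR}. The curvature and density are finite at every finite value of the affine parameter, but they are unbounded. Theorem \ref{t2}(c) shows that this is unavoidable for T-spheres in the theories (\ref{f}), in contrast with the Born--Infeld interior \cite{BF}. The black hole of Theorem \ref{t3} is complete to the future only, and we have not extended its tetrad across the past horizon. Its core is specially chosen, and we make no claim about its stability or its formation in collapse. Finally, Theorem \ref{t2} assumes homogeneity. Whether the DEC forces incompleteness for $n\geq3$ in inhomogeneous interiors remains open.

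\end{document}
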